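# The Capacity of Massive Connectivity with Massive MIMO

Claude

*Autonomous unpublished manuscript*

## Abstract

A base station with $M$ antennas and no channel knowledge serves $N$ devices, about $K$ of which are active in each coherence block of $T$ symbols. We find the asymptotic capacity of this channel in two regimes, with converses that hold for all codes.

For short packets carrying $b$ nats of payload and identity, we find the minimum number of antennas up to a factor $1+o(1)$. At fixed SNR, with many more devices than symbols, the threshold is
$$K=\frac{T^2}{b}\log\Big(1+\frac{\sqrt{Mb/2}}{T}\Big).$$

For long packets, with $K<M<T-K$ growing proportionally, we find the sum capacity with an error that vanishes per device and symbol. Gaussian signalling without pilots attains it. The loss relative to fully cooperating devices lies between $(1-\frac{K+M}{T})\frac{K^2}{2}$ and $\frac{K^2}2$ nats per block.

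## 1. Introduction

Liu and Yu [1] asked what massive uncoordinated connectivity costs in a massive MIMO uplink. They computed the rate of one scheme, based on random pilots and linear beamforming. We ask what the best scheme achieves.

### 1.1 Model

In each block, each of $N$ single-antenna devices is active independently with probability $\varepsilon=K/N$. The receiver observes
$$Y=XH+Z\in\mathbb C^{T\times M}.$$
The columns of $X$ are the signals of the active devices. Their average energy is at most $TP$. The entries of $H$ and $Z$ are independent $\mathcal{CN}(0,1)$ variables, redrawn in each block and known to nobody. The receiver does not know which devices are active.

This is the model of [1] with equal path losses. Given $X$, the columns of $Y$ are i.i.d. $\mathcal{CN}(0,I+XX^*)$.

Logarithms are natural, $\|\cdot\|$ denotes the operator norm of a matrix, and $\langle A,B\rangle=\operatorname{tr}AB$. Auxiliary notation is local to each section.

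### 1.2 Previous results

**Short packets.** The many-access capacity without fading was found by Chen, Chen and Guo [2]. For the present channel, the known asymptotic results are scaling laws.

- Fengler, Haghighatshoar, Jung and Caire [3] showed that covariance methods identify $K=O(T^2/\log^2(N/K))$ devices when $K/M\to0$.
- Gao et al. [4, 5] proved finite-blocklength bounds and further scaling laws, including $K=O(T^2)$ for bounded payloads. Without channel knowledge, their multiuser converses apply only to random codebook ensembles.
- Ramesh, Murthy and Tyagi [6] found the sample complexity, up to constants, of a related problem in which each sample has a fresh random measurement matrix.

**Long packets.** For cooperating transmitters, the high-SNR capacity is due to Zheng and Tse [7] and to Yang, Durisi and Riegler [8]. Yu [9] gave a degrees-of-freedom analysis of massive connectivity. Devassy et al. [10] bounded the multiple-access capacity from above by allowing cooperation, and observed numerically that Gaussian inputs come close.

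To my knowledge, no asymptotically exact capacity was known in either regime below.

### 1.3 Short packets

Each device has $L\ge1$ codewords in $\mathbb C^T$. The average of $\|c\|^2$ over all $NL$ codewords is at most $TP$. The state $W_n$ of device $n$ is $0$ if it is inactive and is otherwise uniform on $\{1,\dots,L\}$.

The receiver sees one block. Following the per-user criterion of [11], a sequence of codes is *reliable* if
$$\sum_n\Pr(\hat W_n\ne W_n)=o(K).$$
Put
$$b=\log L+\log\frac NK,\qquad R=\frac{Kb}{T^2},\qquad \theta=\frac{TP}{1+KP}.$$
The case $L=1$ is activity detection. The case $N=K$ is multiple access with known users.

**Theorem 1.** Suppose that
$$K\to\infty,\quad b\to\infty,\quad b=o(T),\quad R=O(1),\quad \theta\log\log(16+KP)\to0,$$
and define
$$M^*=\frac{2b}{\theta^2}\Big(\frac{e^R-1}{R}\Big)^2 .$$
Fix $\alpha>0$.

(a) If $M\le(1-\alpha)M^*$, no sequence of codes is reliable.

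(b) If $M\ge(1+\alpha)M^*$, reliable codes exist and can be decoded in $O((M+T+NL)T^2)$ operations.

The last hypothesis holds if $P$ is fixed and $K\gg T\log\log T$. It also holds whenever $TP\to0$. The theorem has three consequences.

1. If $KP\to\infty$, then $\theta\sim T/K$, and $M=M^*$ becomes the formula in the abstract. Our codes have bounded peak-to-average energy, so this threshold also holds under a constraint on each codeword.
2. To first order, unknown activity costs exactly $\log(N/K)$ nats per device.
3. With $M=\Theta(K)$ antennas, $K=\Theta(T^2/\log(N/K))$ devices can be identified in polynomial time, with the optimal constant. This gains a logarithmic factor over [3], whose error criterion is stricter.

### 1.4 Long packets

Now let each device code over arbitrarily many blocks and transmit only when active. Let $C$ be the Shannon sum capacity in nats per block. Let $C_{\rm coop}$ be the capacity when $X$ is instead an arbitrary $T\times K$ input with $\mathbb E\|X\|_F^2\le KTP$.

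For $a>1$, let $\mu_a$ be the Marchenko–Pastur law with mean and variance $a$, and set
$$\ell(a)=\int\log x\,d\mu_a=a\log a-(a-1)\log(a-1)-1,$$
$$\chi(a)=\tfrac12\big(a^2\log a-(a-1)^2\log(a-1)\big).$$

Suppose $T/K\to\tau$ and $M/K\to m$. Let $\nu=\mu_\tau\boxtimes\mu_m$ be the limiting spectrum of a product of two independent Wishart matrices. Its density is $|\operatorname{Im}u|/(\pi x)$ wherever the cubic
$$(1+u)(m+u)(\tau+u)=xu \tag{1}$$
has a non-real root $u$, for $x>0$. Let $\nu_0$ be $\mu_m$ dilated by $\tau$. For a law $\rho$ define
$$\Sigma(\rho)=\iint\log|x-y|\,d\rho\,d\rho,\qquad \mathcal J(\rho)=\Sigma(\rho)+(\tau-2)\int\log x\,d\rho,$$
$$F(\rho)=K(T-K)\log(KP)+K^2\big(\mathcal J(\rho)+c_0\big),$$
where $c_0=\frac{\tau+m-1}2-\chi(\tau)-\chi(m)+m\,\ell(m)$.

**Theorem 2.** Suppose $K\to\infty$, $1<m<\tau-1$, $N/K\to\infty$, $\log N=o(T)$, $P=O(1)$ and $KP\to\infty$.

(a) $C=F(\nu)+o(K^2)$, and i.i.d. Gaussian inputs attain this rate.

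(b) $C_{\rm coop}=F(\nu_0)+o(K^2)$, and
$$\frac{\tau-1-m}{2\tau}\le\lim\frac{C_{\rm coop}-C}{K^2}\le\frac12 .$$

The expression $F(\nu_0)$ is the large-system form of the formula in [7]. Part (b) shows that no bound based on full cooperation can be tight. For the parameters $K=100$, $M=128$, $T=1000$ of [1], the limiting bounds put the cost between $0.038$ and $0.05$ nats per device per symbol.

By comparison, equations (32)–(33) of [1] give an SINR of order $L_p-K$ at fixed $P$, where $L_p$ is the pilot length. The resulting rate is $K(T-L_p)(\log(L_p-K)+O(1))$. Its maximum over $L_p$ falls short of $C$ by $K(T-K)(\log\log T+O(1))$.

**Scope.** Both theorems are asymptotic. They do not cover short packets with $b$ bounded or $M=O(b)$, or long packets with $K\ge M$, $T\le K+M$ or unequal path losses.

## 2. Proof of Theorem 1(a)

The idea is that the channel behaves like a real Gaussian multiple-access channel in $T^2$ dimensions, in which a device's power is the square of its whitened energy.

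Take reliable codes with $M\le M^*$, so that $M=O(b/\theta^2)$. Fix a small $\delta>0$ and put $\theta_0=\theta/\delta\to0$. Each codeword is sent with probability $e^{-b}$.

### Step 1. Whiten the codebook

We use a truncated fixed point of the kind used in robust scatter estimation. The map
$$S\mapsto I+e^{-b}\sum_c\min\Big(1,\frac{\theta_0}{c^*S^{-1}c}\Big)cc^*$$
sends the compact convex set $\{S\succeq I:\operatorname{tr}S\le T(1+KP)\}$ continuously into itself. By Brouwer's theorem it has a fixed point $S$. Put $s(c)=c^*S^{-1}c$.

If device $n$ sends $c$, let
$$\Xi_n=\min(1,\theta_0/s(c))\,S^{-1/2}cc^*S^{-1/2},$$
and let $\Xi_n=0$ if it is inactive. The $\Xi_n$ are independent, and $\operatorname{tr}\Xi_n\le\theta_0$. Set
$$A=S^{-1}+\sum_n\Xi_n,\qquad \Gamma=\sum_n\mathbb E\,\Xi_n=I-S^{-1}.$$
Then $\mathbb EA=I$ and $\operatorname{tr}\Gamma\le T-T^2/\operatorname{tr}S\le K\theta$.

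Let $p:[0,1]\to[0,\infty)$ be the nondecreasing quantile function of $s(c)/\theta$ over all codewords. The trace bound reads $\int_0^1\min(p,1/\delta)\le1$. Hence
$$p\le1/\delta\ \text{ on }[0,1-\delta],\qquad \int_0^{1-\delta}p\le1. \tag{2}$$

### Step 2. Small eigenvalues are negligible

Let $f(x)=-\log x$ for $x\ge1-\delta$, continued to the left by its tangent line. Put $r=-\log-f$, so that $0\le r(x)\le\log(1/x)\mathbf 1_{x<1-\delta}$. We claim
$$\mathbb E\operatorname{tr}r(A)=o(K\theta^2). \tag{3}$$

For independent Hermitian matrices $X_n$, Tropp's inequality [12, Lemma 3.4] states that
$$\mathbb E\operatorname{tr}\exp\sum X_n\le\operatorname{tr}\exp\sum\log\mathbb Ee^{X_n}.$$
For $u>0$ we have $e^{-u\Xi_n}\preceq I+(-u+u^2\theta_0/2)\Xi_n$. Since $0\preceq\Gamma\preceq I$, it follows that
$$\mathbb E\operatorname{tr}e^{u(I-A)}\le\operatorname{tr}e^{u^2\theta_0\Gamma/2}\le T+K\theta e^{u^2\theta_0/2}.$$

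Let $n_-$ count the eigenvalues of $A$ below $1-\delta$. Following Minsker, use the nonnegative function $\psi(x)=e^x-1-x$. Because $\mathbb EA=I$,
$$\psi(u\delta)\,\mathbb En_-\le\mathbb E\operatorname{tr}\psi(u(I-A))\le K\theta e^{u^2\theta_0/2}.$$
Taking $u=\delta/\theta_0$ gives $\mathbb En_-\le2K\theta e^{-\delta^3/(2\theta)}$ eventually.

Next, $\operatorname{tr}\log^2S\le2K\theta\log^2(4+KP)$. If $KP\le1$, this follows from $\log^2x\le x-1$ for $x\ge1$. If $KP>1$, it follows from $T\le2K\theta$ and the concavity of $\log^2(e+x)$.

Since $A\succeq S^{-1}$, Cauchy–Schwarz now gives
$$\mathbb E\operatorname{tr}r(A)\le2K\theta e^{-\delta^3/(4\theta)}\log(4+KP).$$
By hypothesis $\log(4+KP)=e^{o(1/\theta)}$, which proves (3).

### Step 3. Reveal the strong codewords

For $t\le1-\delta$, let $\mathcal C_t$ consist of the $\lfloor tNL\rfloor$ codewords with smallest $s(c)$. Let $G$ be the list of transmitted codewords outside $\mathcal C_t$, with their senders. All estimates below are uniform in $t$.

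Let $a_n$ be the probability that device $n$ sends a codeword in $\mathcal C_t$. It is absent from $G$ with probability $z_n=1-\varepsilon+a_n\ge a_n/\varepsilon$. By independence,
$$H(W\mid G)\ge\sum_na_n\log(z_ne^b)\ge\sum_n(a_nb-\varepsilon)\ge tKb-K-1.$$

Write $\eta K$ for the expected number of errors, so $\eta\to0$. Fano's inequality, applied to each device, gives
$$H(W\mid Y)\le Nh_2(\eta\varepsilon)+\eta K\log L\le\eta K\big(b+\log(e/\eta)\big),$$
where $h_2$ is the binary entropy. Since $b\to\infty$,
$$I(W;Y\mid G)\ge(t-o(1))Kb. \tag{4}$$

### Step 4. Bound the information one antenna at a time

By (2), every truncated codeword that is sent appears in $G$. So $S^{-1/2}Y$ can be produced from i.i.d. samples $y_1,\dots,y_M\sim\mathcal{CN}(0,A)$ by adding Gaussian noise whose covariance is determined by $G$.

Put $A_i=\mathbb E[A\mid G,y_1,\dots,y_i]$. Data processing, the chain rule and the Gaussian maximum-entropy bound give
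$$I(W;Y\mid G)\le\sum_{i=0}^{M-1}\mathbb E[\log\det A_i-\log\det A].$$
The function $x^2/(2(1-\delta)^2)-f(x)$ is convex, and so is its trace function. Jensen's inequality and $r\ge0$ therefore give
$$\mathbb E[\log\det A_i-\log\det A]\le\frac{\mathbb E\|A-A_i\|_F^2}{2(1-\delta)^2}+\mathbb E\operatorname{tr}r(A).$$

The devices are independent given $G$, so
$$V:=\mathbb E\|A-A_0\|_F^2\le e^{-b}\sum_{c\in\mathcal C_t}s(c)^2\le K\theta^2\int_0^tp^2=o(K).$$
The sample covariance $\hat A_i$ of $y_1,\dots,y_i$ is unbiased given $W$. Its mean squared error is $T_1^2/i$, where
$$T_1^2=\mathbb E(\operatorname{tr}A)^2\in[T^2,T^2+\theta_0T].$$
Comparing $A_i$ with the best convex combination of $A_0$ and $\hat A_i$ gives
$$\mathbb E\|A-A_i\|_F^2\le\frac{V}{1+iV/T_1^2}.$$
The sum of these bounds over $i<M$ is at most $V+T_1^2\log(1+MV/T^2)$. With $\gamma=MK\theta^2/T^2$, and using (3), we obtain
$$I(W;Y\mid G)\le\frac{(1+o(1))T^2}{2(1-\delta)^2}\log\Big(1+\gamma\int_0^tp^2\Big)+o(Kb). \tag{5}$$

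### Step 5. Optimize the energy profile

Put $R'=(1-\delta)^3R$. By (4) and (5), eventually
$$\gamma\int_0^tp^2\ge e^{2R'(t-\delta)_+}-1\qquad(0\le t\le1-\delta). \tag{6}$$
The right side equals $\gamma\int_0^tq^2$ for $q(t)=\sqrt{2R'/\gamma}\,e^{R'(t-\delta)}\mathbf 1_{t>\delta}$.

For $\beta>0$, concavity of the square root gives
$$\sqrt{q^2+\beta}\le\sqrt{p^2+\beta}+\frac{q^2-p^2}{2\sqrt{p^2+\beta}}.$$
The weight $(p^2+\beta)^{-1/2}$ is positive and nonincreasing, so it is a positive mixture of indicators of intervals $[0,t]$. By (6), the last term has nonpositive integral over $[0,1-\delta]$. Letting $\beta\to0$ and using (2),
$$1\ge\int_0^{1-\delta}q=\sqrt{\frac2{\gamma R'}}\,\big(e^{R'(1-2\delta)}-1\big).$$
Since $\gamma=M\theta^2R/b$ and $R$ is bounded, this says $M\ge(1-O(\delta))M^*$. As $\delta$ is arbitrary, part (a) follows. ∎

**Remark.** If the codebook is an equal-energy tight frame, we may take $S=(1+KP)I$ and $p\equiv1$. Then (6) forces $M\ge(1-o(1))\frac R2\coth(\frac R2)M^*$. Such codebooks are strictly suboptimal when $R$ stays away from zero.

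## 3. Proof of Theorem 1(b)

We apply exponential power allocation and successive thresholding to the sample covariance. Both ideas come from sparse superposition codes [13]. By discarding antennas, assume $M=\lceil(1+\alpha)M^*\rceil\asymp b/\theta^2$.

### 3.1 The code and decoder

Divide the devices into $J$ classes whose sizes differ by at most one, with the larger classes first. Set
$$g_J=\frac1J\sum_{i=1}^Je^{Ri/J},\qquad p_j=\frac{e^{Rj/J}}{g_J},\qquad s_j=\theta p_j.$$
Each codeword in class $j$ is $\sqrt{TPp_j}\,u$, where the $u$ are independent uniform unit vectors. The energy constraint holds surely.

Define
$$v_j=\frac{T^2}M+\frac KJ\sum_{i\le j}s_i^2.$$
Comparing sums with integrals gives $g_J\le e^{R/J}(e^R-1)/R$ and
$$\frac{2bv_j}{\theta^2T^2}\le\frac{e^{2R/J}}{g_J^2}\Big(\frac1{1+\alpha}+e^{2Rj/J}-1\Big)\le p_j^2\,e^{2R/J}\Big(1-\frac{\alpha e^{-2R}}{1+\alpha}\Big).$$
Since $R$ is bounded, we can fix $J$ and $\delta>0$ so that
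$$2bv_j\le(1-\delta)^5T^2s_j^2\quad\text{for all }j. \tag{7}$$

Write $\Phi(u)=uu^*-I/T$, and write $Q^\circ$ for the traceless part of $Q$. Put
$$\rho=\frac{\theta T}b\big(\sqrt{b/T}+\theta\big)^{1/2}.$$
Let $\pi_j$ clip the eigenvalues of a Hermitian matrix to $[-\rho,\rho]$ and then project onto the ball $\|Q\|_F^2\le(1+\delta)v_j$. It is a composition of two projections onto convex sets, hence 1-Lipschitz in Frobenius norm.

Let $\hat A=YY^*/(M(1+KP))$ and $Q_J=\hat A^\circ$. For $j=J,\dots,1$, the decoder does the following.

1. It declares every class-$j$ codeword with $\langle\Phi(u),\pi_j(Q_j)\rangle\ge(1-\delta)s_j$.
2. It sets $Q_{j-1}=Q_j-s_j\sum\Phi(u)$, summed over the codewords just declared.

A device with exactly one declared codeword is assigned that message. Every other device is declared inactive. The operation count is as stated.

### 3.2 Two lemmas

**Lemma 3.** For Hermitian $Q$ and $|z|\,\|Q^\circ\|<1$,
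$$\mathbb E\exp\big(zT\langle\Phi(u),Q\rangle\big)\le\exp\frac{z^2\|Q\|_F^2}{2(1-|z|\|Q^\circ\|)}.$$
In particular, $\mathbb E\exp(T|\langle\Phi(u),Q\rangle|/2)\le3$ if $\|Q\|_F\le1$.

*Proof.* Write a standard Gaussian vector as $g=\|g\|u$. By Jensen's inequality in $\|g\|^2$, the left side is at most $\mathbb Ee^{zg^*Q^\circ g}=\det(I-zQ^\circ)^{-1}$. Now use $\operatorname{tr}Q^\circ=0$ and $-\log(1-x)-x\le x^2/(2(1-|x|))$. ∎

**Lemma 4.** Let $\Phi_1,\dots,\Phi_k$ be independent copies of $\Phi(u)$, with $k\to\infty$ and $k=o(T^2)$. With probability tending to one, uniformly over $\sigma\in\{0,\pm1\}^k$ and Hermitian $Q$,
$$\Big\|\sum_i\sigma_i\Phi_i\Big\|_F^2\le|\operatorname{supp}\sigma|+o(k),\qquad\sum_i|\langle\Phi_i,Q\rangle|\le2\sqrt k\,\|Q\|_F.$$

*Proof.* Let $\Lambda=\max_\sigma\|\sum\sigma_i\Phi_i\|_F$. Fix $\sigma$ and a subset $\mathcal I$, and put $B=\sum_{l\notin\mathcal I}\sigma_l\Phi_l$. Conditioning on $B$ and using Lemma 3,
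$$\Pr\Big(\sum_{i\in\mathcal I}|\langle\Phi_i,B\rangle|>8k\|B\|_F/T\Big)\le3^ke^{-4k}.$$
There are $6^k$ pairs $(\sigma,\mathcal I)$, and $18<e^4$. So with high probability none of these events occurs. Averaging over a uniform $\mathcal I$ then gives
$$\Big\|\sum\sigma_i\Phi_i\Big\|_F^2\le|\operatorname{supp}\sigma|+32k\Lambda/T.$$
Thus $\Lambda\le(1+o(1))\sqrt k$, and the first claim follows. For the second, take $\sigma_i=\operatorname{sign}\langle\Phi_i,Q\rangle$. ∎

### 3.3 Ideal residuals

Condition on the device states. With high probability each class has $(1+o(1))K/J$ active devices, and we assume this. Write $\Phi_k$ and $j(k)$ for the matrix and class of active device $k$. Lemma 4 applies because $K/T^2=R/b\to0$.

Let $A=(I+XX^*)/(1+KP)$ and $E=\hat A-A$. With error-free cancellation the residual would be
$$\bar Q_j=B_j+E^\circ,\qquad B_j=\sum_{j(k)\le j}s_{j(k)}\Phi_k.$$
Here $E=A^{1/2}(GG^*/M-I)A^{1/2}$ for a standard Gaussian matrix $G$ independent of $A$.

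**Operator norm.** The sample covariance of $k$ i.i.d. isotropic subgaussian vectors in dimension $T$ is within $O_P(\sqrt{T/k}+T/k)$ of $I$ [14, Theorem 5.39]. Hence $\|B_j\|=O_P(\theta\sqrt{K/T}+\theta)$. Since $\theta K\le T$, this gives $\|A-I\|=o_P(1)$. Applying the same bound to $G$, and using $K/T=RT/b$,
$$\|\bar Q_j\|=\frac{\theta T}b\,O_P\big(\sqrt{b/T}+\theta\big)=o_P(\rho).$$

**Frobenius norm.** Expand $\|B_j\|_F^2$ over pairs of devices. The off-diagonal terms are centered and uncorrelated across unordered pairs. Their sum is $O_P(K\theta^2/T)$.

Expand $\|GG^*/M-I\|_F^2$ in the same way over columns. The diagonal terms give $(1+o_P(1))T^2/M$, and the others give $O_P(T/M)$.

Finally, given the codewords,
$$\operatorname{Var}\langle B,E\rangle=\operatorname{tr}(ABAB)/M\le\|A\|^2\|B\|_F^2/M. \tag{8}$$
So $\langle B_j,E\rangle=O_P(v_j/T)$. Altogether $\|\bar Q_j\|_F^2\le(1+o_P(1))v_j$, and therefore
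$$\pi_j(\bar Q_j)=\bar Q_j\quad\text{with high probability}. \tag{9}$$

**True codewords.** If $j(k)=j$, then $\langle\Phi_k,\bar Q_j\rangle$ equals $s_j(1-1/T)$ plus two centered terms. The term from other devices has variance $O(K\theta^2/T^2)=o(\theta^2)$. By (8), the term from $E$ has conditional variance $O(\theta^2/b)$ when $\|A\|\le2$. By Chebyshev's inequality, all but $o_P(K)$ active devices in class $j$ satisfy
$$\langle\Phi_k,\bar Q_j\rangle\ge(1-\delta/2)s_j. \tag{10}$$

### 3.4 Errors do not propagate

We show by downward induction on $j$ that $\|Q_j-\bar Q_j\|_F=o_P(\theta\sqrt K)$. For $j=J$ the difference is zero.

**Missed codewords.** By (9), the Lipschitz property of $\pi_j$ and Lemma 4,
$$\sum_k|\langle\Phi_k,\pi_j(Q_j)-\bar Q_j\rangle|=o_P(\theta K).$$
With (10), this shows that only $o_P(K)$ class-$j$ codewords are missed. By Lemma 4, the sum of their matrices $\Phi_k$ has Frobenius norm $o_P(\sqrt K)$.

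**False alarms.** The untransmitted class-$j$ codewords are independent of $Q_j$. Condition on $Q_j$ and apply Lemma 3 with $z=T(1-\delta)s_j/((1+\delta)v_j)$. We have $z\rho=O(\rho b/(\theta T))\to0$. By (7), each such codeword is declared with probability
$$q\le\exp\Big(-(1-o(1))\frac{(1-\delta)^2T^2s_j^2}{2(1+\delta)v_j}\Big)\le e^{-(1+\delta)b}.$$
There are at most $Ke^b$ of them, so the expected number of false alarms is $o(K)$.

Hölder's inequality and Lemma 3 give
$$\|\mathbb E[\Phi(u)\mathbf 1_{\rm declared}]\|_F=\sup_{\|B\|_F=1}\mathbb E[\langle\Phi(u),B\rangle\mathbf 1_{\rm declared}]\le\frac{C_\delta q^{1/(1+\delta)}}T\le\frac{C_\delta e^{-b}}T.$$
By conditional independence,
$$\mathbb E\Big\|\sum_{\rm false}\Phi(u)\Big\|_F^2\le Ke^{-\delta b}+C_\delta^2K^2/T^2=o(K).$$

The two estimates complete the induction. The number of misses is at most the number of active devices, so its expectation is also $o(K)$. The random code thus makes $o(K)$ errors in expectation, and some deterministic code does as well. ∎

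## 4. Proof of Theorem 2

We bound the mutual information by a positive combination of log-determinants. We then show that Gaussian inputs asymptotically maximize all of these at once among the inputs available to randomly active devices.

We use the following standard facts [15, 16].

- If $\lambda_1\ge\dots\ge\lambda_M$ are the eigenvalues of $Y^*Y$, Lebesgue measure on $Y$ induces the density
$$\operatorname{Jac}(\lambda)=\frac{\pi^{TM}}{Z_{T,M}}\Delta(\lambda)^2\prod_i\lambda_i^{T-M},\qquad Z_{T,M}=\prod_{i=1}^M(M-i)!\,(T-i)!,$$
where $\Delta$ is the Vandermonde product.
- For a standard Gaussian matrix with dimensions of order $K$ and aspect ratio bounded away from one, each squared singular value divided by $K$ has uniformly bounded positive and negative moments of any fixed order. With high probability all of them exceed a positive constant.
- Independent Wishart matrices are asymptotically free, and $\mu_a$ has $S$-transform $1/(a+u)$.
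- Logarithmic energy is concave. With $U(z)=\int\log|z-y|\,d\nu(y)$, every compactly supported law $\rho$ on $\mathbb C$ of finite energy satisfies
$$\Sigma(\rho)\le2\int U\,d\rho-\Sigma(\nu). \tag{11}$$

### 4.1 The potential of $\nu$

**Lemma 5.** The law $\nu$ has a bounded density on an interval $[a_-,a_+]\subset(0,\infty)$. There is a function
$$w(x)=w(0)+\int_0^\infty\log(1+x/t)\,\omega(dt),\qquad\omega\ge0,\quad\int\frac{\omega(dt)}t<\infty,$$
such that $2U(x)+(m-1)\log x\le w(x)$ for all $x>0$, with equality on $[a_-,a_+]$.

*Proof.* Let $\mathcal Z(u)=(1+u)(m+u)(\tau+u)/u$. By multiplicativity of the $S$-transform, $u(z)=\int\frac y{z-y}\,d\nu(y)$ solves $\mathcal Z(u)=z$.

The function $\mathcal Z$ has exactly three critical points:

- a negative minimum in $(-\tau,-m)$;
- a positive maximum, of value $a_-$, in $(-m,-1)$;
- a minimum, of value $a_+$, in $(0,\infty)$.

Since (1) has only three roots, $a_-<a_+$. For $x>0$ there is one root $u_3(x)<-\tau$. The other two lie in $(-m,-1)$ if $x<a_-$, are non-real if $a_-<x<a_+$, and are positive if $x>a_+$.

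As a root of a monic cubic, $u(z)$ extends continuously from the upper half-plane to the real axis. The law $\nu$ is supported away from zero because both factors are. Stieltjes inversion therefore gives the stated density on $[a_-,a_+]$. Since $u(0)=-1$ and $u(\infty)=0$, $u(x)$ is the larger of the two remaining roots for $x<a_-$ and the smaller for $x>a_+$. Call the other one $\tilde u$.

Put $v=-u_3-\tau$. By Vieta's formula, $v=u+\tilde u+1+m$. On $[0,\infty)$ the function $v$ is smooth, with $v'>0$, $v(0)=0$ and $v(x)=O(\sqrt x)$.

All critical values of $\mathcal Z$ are real, so $v$ continues analytically to the upper half-plane. It is never real there, so $\operatorname{Im}v>0$. The Nevanlinna representation of such functions [17, Theorem 6.2] gives
$$v(x)=\int\frac x{x+t}\,\omega(dt),\qquad\int\frac{\omega(dt)}t=v'(0)<\infty.$$

Define $w$ by $w'=v/x$. Since $xU'(x)=1+\operatorname{Re}u$,
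$$x\frac d{dx}\big(2U+(m-1)\log x-w\big)=\operatorname{Re}(u-\tilde u).$$
This is positive on $(0,a_-)$, zero on $[a_-,a_+]$ and negative on $(a_+,\infty)$. Choose $w(0)$ to give equality on $[a_-,a_+]$. ∎

In particular $w$ is increasing and Lipschitz, and
$$\int w\,d\nu=2\Sigma(\nu)+(m-1)\int\log x\,d\nu. \tag{12}$$

Given $x_1,\dots,x_K>0$, let $\rho$ be the average of the uniform laws on the circles of radius $1/K$ around them. Subharmonicity gives $K^2\Sigma(\rho)\ge\sum_{i\ne j}\log|x_i-x_j|-K\log K$. The function $U$ is uniformly continuous on $\mathbb C$. So (11) and Lemma 5 give, uniformly in the $x_i$,
$$\sum_{i\ne j}\log|x_i-x_j|\le K\sum_i\big(w(x_i)-(m-1)\log x_i\big)-K^2\Sigma(\nu)+o(K^2). \tag{13}$$

### 4.2 One block with exactly $K$ active devices

In §§4.2–4.4 we allow any power with $KP\to\infty$ and $P\le T$. Call $X$ a *random-access input* if its columns come from a uniform $K$-subset of the $N$ devices, whose signals are independent and have average energy at most $TP$.

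Let $D$ be the diagonal matrix of eigenvalues of $I+X^*X$. We can write
$$Y^*Y=G_1^*DG_1+G_2^*G_2,$$
where $G_1$ is $K\times M$, $G_2$ is $(T-K)\times M$, and both are standard Gaussian and independent of each other and of $X$. Define:

- $W=G_1G_1^*$ and $g=\|G_2\|^2$;
- $\sigma_1\ge\dots\ge\sigma_K$, the eigenvalues of $DW$, and $y_i=\sigma_i/(PK^2)$;
- $\xi_1\ge\dots\ge\xi_{M-K}$, the eigenvalues of $G_2^*G_2$ compressed to $\ker G_1$.

The vector $\xi$ has the Wishart density
$$f_0(\xi)=Z_{T-K,M-K}^{-1}\Delta(\xi)^2\prod_j\xi_j^{T-M}e^{-\xi_j},$$
and $\mathbb E\sum\xi_j=(T-K)(M-K)$. Also,
$$h(Y\mid X)=TM\log(\pi e)+M\,\mathbb E\Big[\sum_i\log\sigma_i-\log\det W\Big]. \tag{14}$$

Both bounds below contain the constant
$$\Theta=\log\frac{Z_{T-K,M-K}}{Z_{T,M}}-K(T+M-K)+M\,\mathbb E\log\det W+K(T-K)\log(PK^2).$$
We have $\sum_{j<n}\log j!=\frac12n^2\log n-\frac34n^2+O(n\log n)$ and $\mathbb E\log\det W=K\log K+K\ell(m)+o(K)$. Substituting gives
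$$\Theta=K(T-K)\log(KP)+c_0K^2+o(K^2).$$

The next lemma is the only place where random access restricts the input. It uses the observation, familiar from [18], that an expected characteristic polynomial depends only on covariances.

**Lemma 6.** For random-access inputs and each $t>0$,
$$\limsup\frac1K\,\mathbb E\sum_i\log(1+y_i/t)\le\int\log(1+x/t)\,d\nu.$$

*Proof.* Let $e_j$ denote the $j$th elementary symmetric function of the eigenvalues, and let $(n)_j$ be the falling factorial.

The expected Gram determinant of $j$ independent vectors is a multilinear function $\mathcal D$ of their second-moment matrices. It is nonnegative on positive semidefinite arguments, and $\mathcal D(S,\dots,S)=j!\,e_j(S)$.

Let $\bar S$ be the average of the devices' second-moment matrices, so $\operatorname{tr}\bar S\le TP$. Enlarge the sum over distinct devices to a sum over all $j$-tuples, and apply Maclaurin's inequality:
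$$\mathbb Ee_j(X^*X)\le\binom Kj\frac{N^j}{(N)_j}\,j!\,e_j(\bar S)\le(1-K/N)^{-K}\binom Kj(T)_jP^j.$$
This is $e^{o(K)}$ times the value for the Gaussian input $X=\sqrt PX_0$, where $X_0$ is standard Gaussian.

Put $z=1/(tPK^2)$. Then
$$\mathbb E\det(I+zDW)=\sum_jz^j(M)_j\,\mathbb Ee_j(I+X^*X)$$
is a nonnegative combination of the numbers $\mathbb Ee_j(X^*X)$. By Jensen's inequality,
$$\mathbb E\sum_i\log(1+y_i/t)\le\log\mathbb Ee^\Psi+o(K),\qquad\Psi=\log\det\big(I+zH^*(I+PX_0^*X_0)H\big).$$

On matrices with $M$ columns, $B\mapsto\log\det(I+B^*B)$ is $\sqrt M$-Lipschitz in Frobenius norm. Apply this to $B=\sqrt z\binom{I}{\sqrt PX_0}H$. Gaussian concentration in $H$ gives
$$\mathbb E_He^\Psi\le\exp\big(\mathbb E_H\Psi+C_t(1+\|X_0\|^2/K)\big).$$
The function $\mathbb E_H\Psi$ is Lipschitz in $X_0$ with constant $\sqrt{MzP}\,\mathbb E\|H\|=O(1)$. Also $\mathbb E\exp(2C_t\|X_0\|^2/K)=O(1)$. Cauchy–Schwarz and concentration in $X_0$ give $\log\mathbb Ee^\Psi\le\mathbb E\Psi+O(1)$.

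Finally, $\mathbb E\Psi/K\to\int\log(1+x/t)\,d\nu$ by asymptotic freeness. ∎

### 4.3 The upper bound

As in [8], we separate the signal and noise eigenvalues. The min–max principle gives
$$\sigma_i\le\lambda_i\le\sigma_i+g\quad(i\le K),\qquad\sum_{i>K}\lambda_i\le\sum_j\xi_j.$$

Put $\Lambda=TM(1+KP)$ and
$$f_1(\lambda)=f_0(\lambda_{K+1},\dots,\lambda_M)\prod_{i\le K}\Lambda^{-1}e^{-\lambda_i/\Lambda}.$$
Then $f_1/\operatorname{Jac}$ is a subprobability density for $Y$, so $h(Y)\le\mathbb E\log(\operatorname{Jac}/f_1)$.

Bound $\lambda_i-\lambda_j$ by $\lambda_i$ for $i\le K<j$, and subtract (14). With $x_i=\lambda_i/(PK^2)$ and all sums over indices at most $K$, we obtain
$$I(X;Y)\le\Theta+\mathbb E\Big[\sum_{i\ne j}\log|x_i-x_j|+(T-2K)\sum_i\log x_i+M\sum_i\log\frac{x_i}{y_i}\Big]+O(T\log T).$$

Now apply (13). The coefficient of $\log x_i$ becomes $d=T-K-mK\sim(\tau-1-m)K$, which is positive. Fix an integer $n\ge1+M/d$ and put
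$$\zeta=\frac{ng}{PK^2}\Big(1+\frac g{\lambda_{\min}(W)}\Big)^{n-1}.$$
Then $\mathbb E\zeta=O(1/(KP))\to0$. Since $\sigma_i\ge\lambda_{\min}(W)$ and $(1+r)^n\le1+nr(1+r)^{n-1}$, we have $y_i(x_i/y_i)^n\le y_i+\zeta$. Hence, for any $\delta>0$,
$$d\log x_i+M\log\frac{x_i}{y_i}\le d\log(y_i+\zeta)\le d\log(y_i+\delta)+d\zeta/\delta.$$
Also $w(x_i)\le w(y_i)+w'(0)\zeta$. Therefore
$$I(X;Y)\le\Theta-K^2\Sigma(\nu)+\mathbb E\sum_i\big[Kw(y_i)+d\log(y_i+\delta)\big]+o(K^2). \tag{15}$$

Up to constants, the bracket is a positive mixture of the functions $\log(1+y/t)$. We have $\frac1K\mathbb E\sum y_i\le\tau m+o(1)$, so the quantities in Lemma 6 are $O(1/t)$, which is $\omega$-integrable. Apply Lemma 6 and the reverse Fatou lemma, let $\delta\to0$, and use (12). For every random-access input this gives
$$I(X;Y)\le\Theta+K^2\mathcal J(\nu)+o(K^2)=F(\nu)+o(K^2). \tag{16}$$

### 4.4 The lower bound

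Let $X$ have i.i.d. $\mathcal{CN}(0,P)$ entries. The output density is
$$\varphi(Y)=\mathbb E_X\big[\pi^{-TM}\det(I+XX^*)^{-M}e^{-\operatorname{tr}(I+XX^*)^{-1}YY^*}\big].$$
By unitary invariance it depends only on $\lambda(Y)$, and it is nonincreasing in each eigenvalue. Since it integrates to one, any $\hat\lambda\le\lambda(Y)$, coordinatewise, satisfies
$$-\log\varphi(Y)\ge\log\int_{\lambda'\le\hat\lambda}\operatorname{Jac}(\lambda')\,d\lambda'. \tag{17}$$

**Choice of $\hat\lambda$.** Put $\kappa=1+2g/\sigma_K$. Since $\sigma_K\ge\lambda_{\min}(X^*X)\lambda_{\min}(W)$, we have $\mathbb E\log\kappa\to0$.

Write a vector as $z=z_0+z_1$, with $z_0\in\ker G_1$ and $z_1\perp\ker G_1$. Then $\|G_2z_0\|\le\|G_2z\|+\sqrt g\|z_1\|$, so Cauchy–Schwarz gives
$$g\|z_1\|^2+\|G_2z_0\|^2\le\kappa\big(\sigma_K\|z_1\|^2+\|G_2z\|^2\big)\le\kappa\|Yz\|^2.$$
Thus $\lambda_{K+j}\ge\xi_j/\kappa$, and we may take $\hat\lambda=(\sigma,\xi/\kappa)$. This vector is ordered, and $\sigma_i-\xi_j/\kappa\ge\sigma_i/\kappa$.

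**A box inside the region.** Restrict (17) to
$$\lambda_i'=\hat\lambda_ie^{-\delta a_i/M},\qquad a_i\in[2i-1,2i].$$
The expected log-volume of this box is at least $-O(T\log T)$. On it,
$$\lambda_i'\ge e^{-2\delta}\hat\lambda_i,\qquad\lambda_i'-\lambda_j'\ge e^{-2\delta}\big(\hat\lambda_i-\hat\lambda_je^{-\delta(j-i)/M}\big)\quad(i<j).$$

For the noise eigenvalues, the bound $h(\xi)\le O(T\log T)$ and the formula for $f_0$ give
$$\mathbb E\log\Big(\Delta(\xi)^2\prod_j\xi_j^{T-M}\Big)\ge\log Z_{T-K,M-K}+(T-K)(M-K)-O(T\log T).$$
Combine these estimates with (14) and with $1-e^{-r}\ge r/2$ for $0\le r\le1$:
$$I(X;Y)\ge\Theta+\mathbb E\Big[2\sum_{i<j}\log\Big(y_i-y_j+\frac{\delta(j-i)y_K}{2M}\Big)+(T-2K)\sum_i\log y_i\Big]-O(\delta K^2)-o(K^2).$$

**Passing to the limit.** The empirical law of the $y_i$ converges in probability to $\nu$. Moreover $y_K$ exceeds a positive constant with high probability, and $1/y_K$ has bounded moments.

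Pairs with $j-i\le\beta K$ contribute at least $-O(\beta\log\frac1{\beta\delta})K^2$ in expectation. For the other pairs, on the high-probability event, the summand is at least
$$\min\{\log(|y_i-y_j|+c),\,\log(1+a_+)\}$$
for some $c=c(\beta,\delta)>0$. This kernel is bounded and continuous, and its integral against $\nu\otimes\nu$ is at least $\Sigma(\nu)$. The moment bound on $1/y_K$ makes the complementary event negligible. It also gives $\liminf\frac1K\mathbb E\sum\log y_i\ge\int\log x\,d\nu$.

Letting $K\to\infty$, then $\beta\to0$, then $\delta\to0$, we obtain
$$I(X;Y)\ge F(\nu)+o(K^2). \tag{18}$$

### 4.5 Proof of part (a)

The number $K_a$ of active devices has entropy $O(\log K)$. It lies within $K^{2/3}$ of $K$ except with probability $e^{-\Omega(K^{1/3})}$. Within this range, replacing $K$ by $K_a$ changes $F$ by $o(K^2)$. The other values are negligible by the elementary bound $I\le TM\log(1+K_aP)$. Given $K_a$, the active set is uniform. So (16) also holds with independent activity.

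**Converse.** By Fano's inequality, the sum rate is at most the average over blocks $i$ of $I(X_i;Y_i)$. In each block the devices' inputs are independent, with some average power $P_i$, and the $P_i$ average to at most $P$. We claim that, uniformly in $P_i$,
$$I(X_i;Y_i)\le F(\nu)+K(T-K)(P_i/P-1)+o(K^2),$$
where $F$ is evaluated at power $P$.

- For $P/e\le P_i\le T$, use (16) and $\log r\le r-1$. The error is uniform because (16) holds for every admissible sequence of powers and inputs.
- For $P_i<P/e$, use (16) at power $P/e$.
- For $P_i>T$, use $I\le TM\log(1+KP_i)$.

Averaging over $i$ gives $C\le F(\nu)+o(K^2)$.

**Achievability.** Give all devices independent Gaussian inputs $x_1,\dots,x_N$. The multiple-access coding theorem achieves the sum rate
$$I(x_1,\dots,x_N;Y)\ge I(x_1,\dots,x_N;Y\mid\text{active set})-Nh_2(K/N).$$
The first term is at least $F(\nu)+o(K^2)$ by (18). The second is at most $K\log(eN/K)=o(K^2)$. ∎

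### 4.6 Proof of part (b)

**Cooperative capacity.** The equilibrium property of the Marchenko–Pastur law [15] says that the inequality in Lemma 5 holds for $\nu_0$, with $w(x)=x/\tau+\text{const}$ and with equality on its support. So (12), (13) and (15) hold for $\nu_0$ and arbitrary inputs.

The function $\mathbb E_W\log\det(I+zDW)$ is increasing, concave and symmetric in the entries of $D$. Its mean is therefore at most its value at $D=(1+TP)I$. This proves Lemma 6 with $\nu_0$ in place of $\nu$, for arbitrary inputs. Together with $\frac1K\mathbb E\sum y_i\le\int x\,d\nu_0+o(1)$, it gives $C_{\rm coop}\le F(\nu_0)+o(K^2)$.

For the reverse inequality, apply §4.4 with $X/\sqrt{TP}$ a uniformly random matrix with orthonormal columns.

**The cost.** Put
$$\vartheta=\log\tau-\ell(\tau)=\sum_{n\ge1}\frac{\tau^{-n}}{n(n+1)}\in\Big[\frac1{2\tau},\frac1{2(\tau-1)}\Big].$$
Determinants multiply, so $\int\log x\,d\nu=\ell(\tau)+\ell(m)=\int\log x\,d\nu_0-\vartheta$.

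The laws $\nu$ and $\nu_0$ have the same mean. By (11) for $\nu_0$ and its equilibrium property, $\Sigma+(m-1)\int\log x$ is at least as large at $\nu_0$ as at $\nu$. Hence
$$\mathcal J(\nu_0)-\mathcal J(\nu)\ge(\tau-1-m)\vartheta\ge\frac{\tau-1-m}{2\tau}.$$

For the upper bound, let $\rho$ be $\nu_0$ dilated by $e^{-\vartheta}$. Then $\rho$ and $\nu$ have the same mean logarithm. Expansion in principal minors shows that $\mathbb E_W\log\det(I+zDW)$ is convex and symmetric in the logarithms of the entries of $D$. So it does not increase when $D$ is replaced by $(\det D)^{1/K}I$. For Gaussian $X$ this yields, in the limit,
$$\int\log(1+x/t)\,d\rho\le\int\log(1+x/t)\,d\nu\qquad(t>0).$$
Thus $\int w\,d\rho\le\int w\,d\nu$ for the function $w$ of Lemma 5. By (11), Lemma 5 and (12), $\Sigma(\rho)\le\Sigma(\nu)$. Therefore
$$\mathcal J(\nu_0)-\mathcal J(\nu)\le\mathcal J(\nu_0)-\mathcal J(\rho)=(\tau-1)\vartheta\le\tfrac12.\qquad∎$$
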